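\documentclass[10pt,english,prl,aps,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{defn*}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Exact and approximate superposition of unknown quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A machine that superposes two unknown pure states is known to have
unphysical consequences in dimension three or more. We show that this
is also true for qubits, and for machines that consume any number $N$
of copies of each input and announce a random relative phase. Such a
machine unambiguously distinguishes linearly dependent states, and it
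allows signaling even if it is only known to succeed on one pair of
inputs. We then determine how closely quantum theory can approach it.
For superposition weights $\alpha,\beta$, the least worst-case
infidelity is $\alpha^{2}\beta^{2}/N^{2}$ up to absolute constant
factors, in every dimension, with or without postselection. The number
of copies needed is therefore independent of the size of the system,
whereas the earlier protocol for unrestricted inputs needs
exponentially many in the number of qubits.
\end{abstract}
\maketitle

Any nonzero linear combination of two state vectors describes a state
of the same quantum system. Preparing such a combination from systems
whose states $\ket{\psi}$ and $\ket{\phi}$ are unknown is another
matter. The systems carry only the density matrices $\rho_{\psi}$ and
$\rho_{\phi}$, which do not fix the relative phase of the two vectors,
and this already excludes a device that adds them \cite{adder}. The
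meaningful task is to prepare a state proportional to
\begin{equation}
\ket{\Psi_{\theta}}=\alpha\ket{\psi}+\beta e^{i\theta}\ket{\phi},
\label{target}
\end{equation}
where $\theta$ is left to the machine and may depend on the inputs.
Since $\theta$ absorbs the phases of the weights, we take
$\alpha,\beta>0$ with $\alpha^{2}+\beta^{2}=1$. The Hilbert space
$\mathcal{H}$ has finite dimension $d\geq2$.

Oszmaniec \emph{et al.}\ \cite{OGHW} proved that no nonzero completely
positive (CP) map performs this task on one copy of each input.
Bandyopadhyay \cite{Bandyopadhyay} asked what would follow if such a
machine existed anyway. He argued that for $d\geq3$ it would turn
linearly dependent states into independent ones, and so permit
discrimination and cloning tasks that conflict with no-signaling
\cite{HardySong}. He left the qubit case open. Li, Liang, and Fei
\cite{LLF} refined the argument for $d\geq3$. For qubits they showed
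that a CP map can superpose a known state only with states lying on
certain circles of the Bloch sphere. That result presupposes a quantum
operation, so it does not say what a hypothetical qubit machine could do.

Approximations and multiple copies have also been studied. Kimmel
\emph{et al.}\ \cite{KLLOY} add two nonorthogonal states using a number
of copies that diverges as the states become orthogonal. For
unrestricted inputs, Gavorov\'a \cite{Gavorova} proved that a CP map
with nowhere vanishing success probability has worst-case trace-norm
error at least $2\alpha\beta$, however many copies it uses. She also
showed that this obstruction disappears in a \emph{random model}, where
$\theta$ may depend on an announced measurement outcome. Her protocol
uses tomography, and hence exponentially many copies in the number of
qubits. She left the optimal protocol open.

In this paper we answer the question of Ref.~\cite{Bandyopadhyay}, and
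we answer that of Ref.~\cite{Gavorova} up to constant factors, with
infidelity as the measure of error. One definition covers both settings.

\begin{defn*}
An $N$-copy superposer is a black box that receives $N\geq1$ copies of
each of two pure states. It either reports failure, or returns a system
with Hilbert space $\mathcal{H}$ and a classical record $r$ from a
countable set. Let $M_{r}(\psi,\phi)\geq0$ be the output state
multiplied by the probability of $r$, and let $p=\sum_{r}\tr M_{r}$.
The error of the box is
\begin{equation}
\epsilon=\sup_{\psi,\phi}\frac{1}{p}\sum_{r}\min_{\theta}
\tr\left[(1-P_{\theta})M_{r}\right],\label{error}
\end{equation}
where $P_{\theta}$ projects onto $\ket{\Psi_{\theta}}$. The supremum is
over pairs of distinct states with $p>0$, and at least one such pair
must exist. The box is exact if $\epsilon=0$. It is quantum if
$M_{r}=\Lambda_{r}(\rho_{\psi}^{\otimes N}\otimes\rho_{\phi}^{\otimes N})$
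for CP maps $\Lambda_{r}$ whose sum is trace-nonincreasing.
\end{defn*}

A general box need not be linear, continuous, or even measurable in its
inputs. The machine of Ref.~\cite{Bandyopadhyay} is an exact box with
$N=1$, a single record, and $p>0$ everywhere. Several records
correspond to the random model. A small error means that the output,
\emph{given the record}, is close to one pure superposition; an
incoherent mixture of orthogonal inputs does not qualify.

Our main results are the following.

\begin{thm}\label{exact}
Let $d\geq2$ and $N\geq1$, and suppose that an exact $N$-copy
superposer exists.

(i) If $p>0$ for all pairs of distinct states, then a single use of the
box allows unambiguous discrimination and probabilistic cloning of some
set of $2N+2$ linearly dependent pure states.

(ii) With no further condition on $p$, the box allows signaling. In the
signaling protocol it receives only inputs of the form
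$\ket{\psi}^{\otimes N}\ket{\phi}^{\otimes N}$.
\end{thm}

\begin{thm}\label{optimal}
Let $\epsilon_{N}$ be the infimum of the error over quantum $N$-copy
superposers. For all $d\geq2$ and $N\geq1$,
\begin{equation}
\frac{1}{[400(2N+1)]^{2}}\leq\frac{\epsilon_{N}}{\alpha^{2}\beta^{2}}
\leq\min\left\{ \frac{1}{N},\frac{4\times10^{5}}{N^{2}}\right\} .
\label{main}
\end{equation}
The upper bound holds even if only boxes that never fail are admitted.
\end{thm}

Thus $\Theta(\alpha\beta/\sqrt{\epsilon})$ copies are necessary and
sufficient for error $\epsilon\leq\alpha^{2}\beta^{2}$, whatever the
dimension. We have not optimized the constants.

We will use two known results:
\begin{itemize}
\item Finitely many distinct pure states can be unambiguously
distinguished \cite{Chefles}, or probabilistically cloned
\cite{DuanGuo}, by a quantum operation if and only if they are linearly
independent.
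\item If Alice holds a purification of Bob's density matrix, then by a
suitable measurement she can prepare for him any finite pure-state
ensemble with that density matrix \cite{HJW}.
\end{itemize}
As usual in signaling arguments \cite{Gisin,SBG}, Bob's box responds to
the pure state that Alice has prepared in this way.

We begin with Theorem~\ref{exact}. Both parts rest on one algebraic fact.

\begin{lem}\label{parity}
Let $\gamma>0$, and let $R,S$ be polynomials in $z$ and $\bar{z}$. If
$|R|^{2}=\gamma(1+|z|^{2})|S|^{2}$ for all $z\in\C$, then $R=S=0$.
\end{lem}

\begin{proof}
The identity $R\bar{R}=\gamma(1+z\bar{z})S\bar{S}$ holds in the unique
factorization domain $\C[z,\bar{z}]$. The polynomial $1+z\bar{z}$ is
irreducible and equals its conjugate, so it divides a nonzero
polynomial and its conjugate equally often. Unless both sides vanish,
it occurs to an even power on the left and an odd power on the right.
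\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
For orthonormal vectors $\ket{0},\ket{1}$, put
\[
\ket{\phi}=\ket{0},\qquad
\ket{\psi_{z}}=\frac{z\ket{0}+\ket{1}}{\sqrt{1+|z|^{2}}},\quad z\in\C.
\]
Every superposition (\ref{target}) of these states is proportional to
$\zeta\ket{0}+\ket{1}$ for some $\zeta$ with
\begin{equation}
|\zeta-z|^{2}=\gamma(1+|z|^{2}),\qquad\gamma=\beta^{2}/\alpha^{2}.
\label{zeta}
\end{equation}
The phase $\theta$ does not appear in this relation.

(i) The countably many sets $Z_{r}=\{z:M_{r}(\psi_{z},\phi)\neq0\}$
cover $\C$. The zero set of a nonzero polynomial in $z,\bar{z}$ has
zero area. Hence there is a record $r$ such that no nonzero polynomial
vanishes on all of $Z_{r}$.

Given $\ket{\psi_{z}}^{\otimes2N}$ with $z\in Z_{r}$, feed $N$ of the
systems to the box, together with $N$ copies of the known state
$\ket{\phi}$. With nonzero probability the record is $r$, and the
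remaining systems are then in a state proportional to
\begin{equation}
\left(\zeta(z)\ket{0}+\ket{1}\right)\otimes\ket{\psi_{z}}^{\otimes N}.
\label{after}
\end{equation}
These vectors lie in $\C^{2}\otimes\Sym^{N}\C^{2}$, which has dimension
$2N+2$; here $\Sym^{N}$ denotes the symmetric subspace of $N$ copies.
In a suitable basis their coordinates are proportional to
$\zeta(z)z^{k}$ and $z^{k}$, for $0\leq k\leq N$.

Suppose they do not span this space. Then there are polynomials
$q_{0},q_{1}$, not both zero, with $\zeta(z)q_{1}(z)=q_{0}(z)$ on
$Z_{r}$. By (\ref{zeta}),
\[
|q_{0}-zq_{1}|^{2}=\gamma(1+|z|^{2})|q_{1}|^{2}
\]
on $Z_{r}$, and therefore on all of $\C$. Lemma~\ref{parity} gives
$q_{0}=q_{1}=0$, a contradiction.

So there are $2N+2$ points of $Z_{r}$ for which the vectors
(\ref{after}) are linearly independent. The corresponding inputs
$\ket{\psi_{z}}^{\otimes2N}$ are linearly dependent, because
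$\Sym^{2N}\C^{2}$ has dimension $2N+1$. When the record is $r$ we
unambiguously distinguish the vectors (\ref{after}), and otherwise we
give no answer. Each input is identified with nonzero probability, and
once identified it can be copied at will.

(ii) Choose $r$ and distinct states $\psi,\phi$ with
$M_{r}(\psi,\phi)\neq0$. Choose the basis above so that $\psi$ is one
of the $\psi_{z}$. Write $M(z)=M_{r}(\psi_{z},\phi)$ and
$\varrho(z)=\rho_{\psi_{z}}^{\otimes N}$. We claim that there are
finitely many points $z_{j}$ and real numbers $\lambda_{j}$ with
\begin{equation}
\sum_{j}\lambda_{j}\varrho(z_{j})=0,\qquad
\sum_{j}\lambda_{j}M(z_{j})\neq0.\label{relation}
\end{equation}
Otherwise $\varrho(z)\mapsto M(z)$ extends to a linear map, so the
entries of $W(z)=(1+|z|^{2})^{N}M(z)$ are polynomials in $z,\bar{z}$.
For each $z$, the matrix $W$ is a multiple, possibly zero, of the
projector onto some $\zeta\ket{0}+\ket{1}$ obeying (\ref{zeta}). Hence
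$W_{01}=\zeta W_{11}$, and
\[
|W_{01}-zW_{11}|^{2}=\gamma(1+|z|^{2})|W_{11}|^{2}.
\]
Lemma~\ref{parity} gives $W_{11}=0$. Then $M(z)=0$ for all $z$, contrary
to our choice. This proves the claim.

Taking the trace of the first relation in (\ref{relation}) gives
$\sum_{j}\lambda_{j}=0$. After a common rescaling, the positive and the
negative $\lambda_{j}$ therefore define two ensembles of states
$\ket{\psi_{z_{j}}}^{\otimes N}$ with the same density matrix. Alice
prepares either one from a distance. Bob adds $\ket{\phi}^{\otimes N}$
and runs the box. By the second relation, his average unnormalized
output with record $r$ depends on her choice. Some measurement
therefore has statistics that depend on it.
\end{proof}

We now turn to the upper bound in Theorem~\ref{optimal}. The idea is to
interfere two alternatives: measure every system except one copy of
$\psi$, or every system except one copy of $\phi$. The weights come out
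right if an outcome has nearly the same amplitude, in modulus, on $n-1$
copies as on $n$ copies. This does not require the outcome to reveal
the state.

\begin{lem}\label{build}
Let $A,B$ be jointly distributed random polynomials, of bounded degree,
in the components of a vector and their conjugates. Suppose that at
every unit vector
\begin{equation}
\E|A|^{2}=\E|B|^{2}=1,\quad\E\bar{A}B=0,\quad\E|AB|=\kappa.
\label{moments}
\end{equation}
Let $(A',B')$ be an independent copy of $(A,B)$, and put
\begin{equation}
F=\alpha A(\psi)B'(\phi)\ket{\psi}+\beta B(\psi)A'(\phi)\ket{\phi}.
\label{F}
\end{equation}
Then $\E\|F\|^{2}=1$ for all unit $\psi,\phi$, and for distinct states
\begin{equation}
\E\min_{\theta}\|(1-P_{\theta})F\|^{2}\leq
4\alpha^{2}\beta^{2}(1-\kappa^{2}).\label{Ferror}
\end{equation}
If $A$ and $B$ involve no conjugates and are homogeneous of degrees
$n-1$ and $n\leq N$, then
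$\epsilon_{N}\leq4\alpha^{2}\beta^{2}(1-\kappa^{2})$, using only boxes
that never fail.
\end{lem}

\begin{proof}
Put $x=A(\psi)B'(\phi)$ and $y=B(\psi)A'(\phi)$. By independence,
$\E|x|^{2}=\E|y|^{2}=1$, $\E\bar{x}y=0$, and $\E|xy|=\kappa^{2}$. In
particular $\E\|F\|^{2}=1$. Changing the modulus of $y$ to $|x|$, or
that of $x$ to $|y|$, turns $F$ into a multiple of some
$\ket{\Psi_{\theta}}$. Hence
\[
\min_{\theta}\|(1-P_{\theta})F\|^{2}\leq
\min\{\alpha^{2},\beta^{2}\}\,(|x|-|y|)^{2}.
\]
Since $\min\{\alpha^{2},\beta^{2}\}\leq2\alpha^{2}\beta^{2}$ and
$\E(|x|-|y|)^{2}=2(1-\kappa^{2})$, we obtain (\ref{Ferror}).

Under the last hypothesis, $F$ is a homogeneous polynomial of degree
$n$ in each of $\psi$ and $\phi$. Thus
$F=K\ket{\psi}^{\otimes n}\ket{\phi}^{\otimes n}$ for a random linear
map $K$ from $\Sym^{n}\mathcal{H}\otimes\Sym^{n}\mathcal{H}$ to
$\mathcal{H}$. By polarization, an operator on the former space is
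determined by its expectation values in the states
$\ket{\psi}^{\otimes n}\ket{\phi}^{\otimes n}$. So $\E\|F\|^{2}=1$
implies $\E K^{\dagger}K=1$. The maps $K$ are therefore the Kraus
operators of a measurement that never fails, whose outcome is the list
of coefficients of $A,B,A',B'$. The unused copies are discarded.

To obtain a countable record, divide the outcome space into countably
many cells within which $F$ varies by at most $\delta$, uniformly in
the inputs, and announce the cell. For a whole cell, use the phase that
is optimal at one of its points. This increases $\|(1-P_{\theta})F\|$
by at most $2\delta$, and $\delta>0$ is arbitrary.
\end{proof}

Let $G$ be a vector of independent standard complex Gaussians. Then
$w=\langle G|\psi\rangle$ is a standard complex Gaussian for every unit
$\psi$, in every dimension. Take
\begin{equation}
A=\frac{w^{N-1}}{\sqrt{(N-1)!}},\qquad B=\frac{w^{N}}{\sqrt{N!}}.
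\label{simple}
\end{equation}
These satisfy (\ref{moments}) with
$\kappa^{2}=\Gamma(N+\tfrac{1}{2})^{2}/[N\Gamma(N)^{2}]$. The ratio
$\kappa^{2}/(1-\tfrac{1}{4N})$ tends to $1$ as $N\to\infty$, and it is
multiplied by $1-1/(16N^{3}+12N^{2})<1$ when $N$ increases by one. It
therefore exceeds $1$, and Lemma~\ref{build} gives
$\epsilon_{N}\leq\alpha^{2}\beta^{2}/N$.

To reach $1/N^{2}$ we group the copies in blocks of sizes
$1,2,4,\dots$. We may assume $N\geq24$, since otherwise the bound just
proved is the stronger one. Choose the integer $J\geq0$ with
$24\cdot2^{J}\leq N<48\cdot2^{J}$. For $0\leq j\leq J$, let $G_{j}$ be
independent standard Gaussian vectors in $\mathcal{H}^{\otimes2^{j}}$,
and put
\[
w_{j}=\langle G_{j}|\psi^{\otimes2^{j}}\rangle,\qquad
c_{j}=\sqrt{4(J-j+1)\ln2}.
\]
For every unit $\psi$, the $w_{j}$ are independent standard complex
Gaussians. Expand
\begin{equation}
f=\exp\sum_{j}\left(c_{j}w_{j}-\tfrac{1}{2}c_{j}^{2}\right)
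=\sum_{n\geq0}f_{n},
\end{equation}
where $f_{n}$ collects the monomials $\prod_{j}w_{j}^{m_{j}}$ with
$\sum_{j}2^{j}m_{j}=n$. The series converges in mean square, and
$f_{n}$ is a homogeneous polynomial of degree $n$ in $\psi$. Distinct
monomials are orthogonal and $\E|w_{j}|^{2m}=m!$. Hence
$\pi_{n}=\E|f_{n}|^{2}>0$ is the probability that
$\sum_{j}2^{j}m_{j}=n$, when the $m_{j}$ are independent Poisson
variables with means $c_{j}^{2}$. The mean of this sum is
\[
\sum_{j}2^{j}c_{j}^{2}\leq(16\ln2)\,2^{J}<N/2,
\]
and $\pi_{0}\leq e^{-c_{J}^{2}}=1/16$. Markov's inequality gives
\begin{equation}
\sum_{n=1}^{N}\pi_{n}\geq\frac{7}{16}.\label{mass}
\end{equation}

We will show that $|f_{n}|$ is close to $|f_{n-1}|$ for some $n$ in
this range. For this we borrow the estimator of multiscale phase
estimation \cite{Higgins,KLY}, which serves here only as a tool of the
proof. Let $\tau_{0}=w_{0}/|w_{0}|$. For $j\geq1$, let $\tau_{j}$ be
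the $2^{j}$-th root of $w_{j}/|w_{j}|$ closest to $\tau_{j-1}$, and put
$\tau=\tau_{J}$. Zeros and ties have probability zero.

The rotation $w_{j}\mapsto e^{i2^{j}\vartheta}w_{j}$ preserves the
Gaussian measure. It multiplies $f_{n}$ by $e^{in\vartheta}$ and $\tau$
by $e^{i\vartheta}$. So it multiplies $f_{n}-\tau f_{n-1}$ by
$e^{in\vartheta}$, and these functions are orthogonal for different
$n$. With $f_{-1}=0$ their sum is $(1-\tau)f$, and therefore
\begin{equation}
\sum_{n\geq0}\E|f_{n}-\tau f_{n-1}|^{2}
=\E\left[|1-\tau|^{2}|f|^{2}\right]=:\eta.\label{parseval}
\end{equation}

The weight $|f|^{2}$ shifts the mean of each $w_{j}$ to $c_{j}$. Thus
$\eta$ is the mean of $|1-\tau|^{2}$ when $w_{j}=c_{j}+\xi_{j}$, with
independent standard complex Gaussians $\xi_{j}$. Call level $j$ bad if
$|\arg w_{j}|\geq\pi/3$. This requires $|\xi_{j}|\geq\sqrt{3}c_{j}/2$,
which has probability $e^{-3c_{j}^{2}/4}=8^{-(J-j+1)}$.

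If none of the levels $0,\dots,j$ is bad, then
$\arg\tau_{j}=2^{-j}\arg w_{j}$. Indeed, by induction this angle
differs from $\arg\tau_{j-1}$ by less than
$2^{-j}(\pi/3+2\pi/3)=2^{-j}\pi$, which is half the spacing of the
roots. In particular, $|1-\tau|\leq2^{-J}\pi/3$ if no level is bad.
Step $l$ always changes the angle by at most $2^{-l}\pi$. So if the
first bad level is $j\geq1$, then
\[
|1-\tau|\leq\frac{2\pi}{3}2^{-j}+\sum_{l\geq j}2^{-l}\pi
\leq\frac{8\pi}{3}2^{-j},
\]
and the final bound is trivially true for $j=0$. It follows that
\begin{align}
\eta & \leq\frac{\pi^{2}}{9}\Big(4^{-J}
+64\sum_{j=0}^{J}4^{-j}\,8^{-(J-j+1)}\Big)\nonumber\\
 & \leq\frac{17\pi^{2}}{9}\,4^{-J}<\frac{18.7\times48^{2}}{N^{2}}.
\label{eta}
\end{align}

Since $|\tau|=1$, Eqs.~(\ref{mass})--(\ref{eta}) show that some $n$
with $1\leq n\leq N$ satisfies
\begin{equation}
\frac{\E\left(|f_{n}|-|f_{n-1}|\right)^{2}}{\pi_{n}}
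\leq\frac{16\eta}{7}<\frac{10^{5}}{N^{2}}.\label{goodn}
\end{equation}
This $n$ depends only on $N$, because the law of the $w_{j}$ does not
depend on $\psi$ or $d$. The polynomials $A=f_{n-1}/\sqrt{\pi_{n-1}}$
and $B=f_{n}/\sqrt{\pi_{n}}$ satisfy (\ref{moments}). Moreover
$1-\kappa^{2}=\min_{\lambda\in\mathbb{R}}\E(|B|-\lambda|A|)^{2}$ is at
most the left side of (\ref{goodn}). Lemma~\ref{build} now completes
the proof of the upper bound in (\ref{main}).

For the lower bound we show that polynomials of consecutive degrees
cannot match much better than this. In the next lemma and its
application, $\E$ and $\|\cdot\|_{2}$ denote the mean and the root mean
square for the uniform probability measure on the unit sphere of
$\C^{2}$, or on $SU(2)$.

\begin{lem}\label{gap}
Let $A,B$ be homogeneous polynomials on $\C^{2}$, without conjugates,
of degrees $n-1$ and $n$. Put $D=|A|-|B|$. Then
\[
\max\{\|A\|_{2},\|B\|_{2}\}\leq140\,n\,\|D\|_{2}.
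\]
\end{lem}

\begin{proof}
For uniformly random $U\in SU(2)$, let $v_{z}=U(1,z)^{T}$ and
$u_{z}=v_{z}/\|v_{z}\|$. Each $u_{z}$ is uniform on the sphere. Write
$B(v_{z})=\sum_{k}b_{k}z^{k}$. Comparing coefficients in
$\E|B(v_{z})|^{2}=(1+|z|^{2})^{n}\|B\|_{2}^{2}$ gives
$\|b_{k}\|_{2}^{2}=\binom{n}{k}\|B\|_{2}^{2}$.

Put $t=1/(4\sqrt{n})$ and $T=\sum_{k\geq1}|b_{k}|t^{k}$. Then
$\|T\|_{2}\leq\sum_{k\geq1}4^{-k}\|B\|_{2}=\|B\|_{2}/3$. Let $\Omega$
be the event $T<|b_{0}|/2$. Outside $\Omega$ we have $|b_{0}|\leq2T$, so
\begin{equation}
\|b_{0}1_{\Omega}\|_{2}^{2}\geq\|B\|_{2}^{2}-4\|T\|_{2}^{2}
\geq\tfrac{5}{9}\|B\|_{2}^{2}.\label{good}
\end{equation}

On $\Omega$ we have $|B(v_{z})|\geq|b_{0}|/2>0$ for $|z|\leq t$. Hence
$h(z)=A(v_{z})/B(v_{z})$ is holomorphic on this disk, and
$|h(0)|\leq\langle|h|\rangle$, where the brackets denote the average
over the circle $|z|=t$. Put $\sigma=\sqrt{1+t^{2}}$. Because the
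degrees differ by one, on this circle
\[
\sigma|h(z)|=\frac{|A(u_{z})|}{|B(u_{z})|}
\leq1+\frac{2\sigma^{n}|D(u_{z})|}{|b_{0}|}.
\]
At the center, $|h(0)|\geq1-|D(u_{0})|/|b_{0}|$. Combining these three
inequalities gives, on $\Omega$,
\[
(\sigma-1)|b_{0}|\leq\sigma|D(u_{0})|
+2\sigma^{n}\langle|D(u_{z})|\rangle.
\]
Now take root mean squares over $U$, using Minkowski's inequality and
(\ref{good}). Since $\sigma\leq\sigma^{n}\leq e^{1/32}<1.032$ and
$\sigma-1=t^{2}/(\sigma+1)>1/(33n)$, we find
\[
\frac{\sqrt{5}}{99n}\|B\|_{2}\leq3.1\|D\|_{2}.
\]
Thus $\|B\|_{2}\leq138n\|D\|_{2}$. Finally,
$\|A\|_{2}\leq\|B\|_{2}+\|D\|_{2}$.
\end{proof}

Consider any quantum $N$-copy superposer with error $\epsilon$, and
distinct states $\psi,\phi$ with $p>0$. Identify their span with
$\C^{2}$ so that $\ket{\phi}=\ket{0}$. Keep $\phi$ fixed, and let the
first input be a unit vector $u=a\ket{0}+b\ket{1}$. For a Kraus
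operator $K$ of any $\Lambda_{r}$, put
$F(u)=K(u^{\otimes N}\otimes\phi^{\otimes N})$ and write
\[
b^{N}F(u)=X(u)+Y(u),\qquad X\in\C^{2},\quad Y\perp\C^{2}.
\]
The factor $b^{N}$ suppresses inputs near $\phi$, where the task is
easy. Define
\[
A=\beta\det(X,\phi),\qquad B=\alpha\det(X,u).
\]
These are homogeneous of degrees $n-1$ and $n$, with $n=2N+1$.

The distance from $X$ to the line through
$\Psi_{\theta}=\alpha u+\beta e^{i\theta}\phi$ is
$|\det(X,\Psi_{\theta})|/\|\Psi_{\theta}\|$. Here
$\det(X,\Psi_{\theta})=B+e^{i\theta}A$ and
$\|\Psi_{\theta}\|^{2}\leq2$. So for $b\neq0$ and every $\theta$,
\begin{equation}
|b|^{2N}\|(1-P_{\theta})F\|^{2}\geq\|Y\|^{2}+\tfrac{1}{2}D^{2},
\label{pointwise}
\end{equation}
where $D=|A|-|B|$.

We next bound $X$ in terms of $D$. The sum of the projectors onto
$\phi^{\perp}$ and $u^{\perp}$ has least eigenvalue
$1-|a|\geq|b|^{2}/2$. Hence
\[
|A|^{2}/\beta^{2}+|B|^{2}/\alpha^{2}\geq\tfrac{1}{2}|b|^{2}\|X\|^{2}.
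\]
The components of $X$ are combinations of the monomials
$a^{2N-k}b^{k}$ with $k\geq N$. These are orthogonal on the sphere,
with or without the weight $|b|^{2}$. Since $|b|^{2}$ is uniform on
$[0,1]$, this weight multiplies the mean square of each monomial by
$(k+1)/(2N+2)\geq1/2$. With Lemma~\ref{gap} we obtain
\[
\tfrac{1}{4}\E\|X\|^{2}\leq
\frac{\|A\|_{2}^{2}}{\beta^{2}}+\frac{\|B\|_{2}^{2}}{\alpha^{2}}
\leq\frac{(140n)^{2}}{\alpha^{2}\beta^{2}}\|D\|_{2}^{2}.
\]
Put $c=\alpha^{2}\beta^{2}/(400n)^{2}<1$. As $8\times140^{2}<400^{2}$,
the mean of the right side of (\ref{pointwise}) is at least
$c\,\E[|b|^{2N}\|F\|^{2}]$.

Now sum (\ref{pointwise}) over all records and Kraus operators, using
for each record its minimizing phase in (\ref{error}). The left side is
at most $\epsilon|b|^{2N}p(u,\phi)$. Averaging over $u$ gives
\[
\epsilon\,\E\big[|b|^{2N}p(u,\phi)\big]\geq
c\,\E\big[|b|^{2N}p(u,\phi)\big].
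\]
The average is positive, because $|b|^{2N}p$ is continuous and is
positive at $u=\psi$. Therefore $\epsilon\geq c$. This completes the
proof of Theorem~\ref{optimal}.

It is natural to ask whether the signaling argument, which excludes
zero error, also enforces the $1/N^{2}$ law. It does not.

\begin{thm}\label{separation}
For $N=4k-1$ with $k\geq1$, there is an $N$-copy superposer that never
fails, whose outputs $M_{r}$ are linear in
$\rho_{\psi}^{\otimes N}\otimes\rho_{\phi}^{\otimes N}$, and whose
error is at most $5\alpha^{2}\beta^{2}\binom{2k+d-1}{d-1}16^{-k}$.
\end{thm}

\begin{proof}
Let $\chi$ be a uniformly random unit vector in $\mathcal{H}$, and put
$w=\langle\chi|\psi\rangle$ and $s=|w|^{2}$. The series
$s^{-1/2}=\sum_{j\geq0}\binom{2j}{j}4^{-j}(1-s)^{j}$ has positive,
decreasing coefficients. The sum $q(s)$ of its first $k$ terms
therefore obeys $0\leq1-\sqrt{s}\,q(s)\leq(1-s)^{k}$. So the moduli of
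$s^{k}$ and $ws^{k}q(s)$ differ by at most $s^{k}(1-s)^{k}\leq4^{-k}$.
Let $A$ and $B$ be these two functions, normalized in mean square. They
satisfy (\ref{moments}), with
\[
1-\kappa^{2}\leq\frac{16^{-k}}{\E s^{2k}}=\binom{2k+d-1}{d-1}16^{-k}.
\]
Let the box output $FF^{\dagger}$, with $F$ as in (\ref{F}) and with
the outcomes grouped into cells as before. For small enough cells,
(\ref{Ferror}) gives the stated error. Every monomial in $F$ has degree
$j+1$ in $\psi$ and $j$ in $\bar{\psi}$ for some $j\leq2k-1$, and
likewise for $\phi$. Hence the entries of $FF^{\dagger}$ are
polynomials of degree at most $4k-1$ in each of $\rho_{\psi}$ and
$\rho_{\phi}$. Such polynomials are linear in
$\rho_{\psi}^{\otimes N}\otimes\rho_{\phi}^{\otimes N}$.
\end{proof}

By linearity, this box cannot distinguish two ensembles of admissible
inputs that have the same density matrix. Yet for fixed $d$ its error
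falls exponentially with $N$, which Theorem~\ref{optimal} forbids for
any quantum operation.

Our results also clarify the earlier ones. The argument of
Ref.~\cite{Bandyopadhyay} uses a triple $\ket{\psi}$,
$\ket{\psi^{\perp}}$, $a\ket{\psi}+b\ket{\psi^{\perp}}$ with real
$a,b$, fixed in advance. Such a triple does not serve for every box.
All three states have overlap of modulus $1/\sqrt{2}$ with
$\ket{\chi}=(\ket{\psi}+i\ket{\psi^{\perp}})/\sqrt{2}$. A box may
therefore act on them as the linear map
$u\mapsto\alpha u+\sqrt{2}\beta\langle\chi|u\rangle\phi$, which
preserves their dependence. This is an instance of the exceptional
circle found in Ref.~\cite{LLF}, and it is why the states in
Theorem~\ref{exact} are chosen after the box is given.

The protocol of Ref.~\cite{OGHW} superposes states whose overlaps with
a reference vector have known, nonzero moduli. Equation (\ref{F})
builds on that idea, but needs no such promise. In (\ref{simple}) the
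reference $G$ is itself a measurement outcome, much as in covariant
state estimation \cite{Hayashi}. When $d\gg N$ it is a very poor
estimate of $\psi$. Nevertheless $|\langle G|\psi\rangle|$ has small
relative fluctuations, and that is all the task requires.

\emph{Conclusions.} An exact universal superposer allows signaling and
the unambiguous discrimination of linearly dependent states, even if it
accepts only qubits, consumes many copies, and chooses its phase at
random. With an announced random phase, quantum theory can approach
such a machine with infidelity of order $\alpha^{2}\beta^{2}/N^{2}$ in
every dimension, and no faster.

Some questions remain. The constants in (\ref{main}) are far apart, and
we have counted copies but not gates. One may also replace infidelity
in (\ref{error}) by trace distance. For a pure target, the trace
distance lies between the infidelity and its square root. For fixed
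weights, Theorem~\ref{optimal} thus places the optimal mean trace
distance between order $1/N^{2}$ and order $1/N$, independently of the
dimension. We do not know the exact exponent.

\end{document}
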